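# Sharp Onset of Nonintegrability in Random Ising Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the transverse-field Ising model on an Erdős–Rényi network of $L$ spins loses its few-body conservation laws. Let $\Lambda$ be the mean degree of the graph or of its complement, whichever is smaller. We prove that, with high probability and for all nonzero fields at once, one of two alternatives holds. If the graph has an isolated vertex, or two vertices adjacent to all others, a nontrivial one- or two-body operator is conserved. Otherwise every conserved operator built from products of at most $c\Lambda$ Pauli matrices is a polynomial in the Hamiltonian, where $c>0$ is an absolute constant. No spatial locality is assumed. At fixed connectance the first nontrivial conservation law therefore involves of order $L$ spins. The transition lies at $\Lambda=\ln L$ on both the sparse and the dense side, and we obtain its limit law. Below it almost all level spacings vanish exactly, so the boundaries of the chaotic region cannot remain at the value $\Lambda\approx2$ found in small systems.

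## I. Introduction

Ising models on graphs encode combinatorial optimization problems, and with a transverse field they are the Hamiltonians of quantum annealing [1,2]. Their behavior depends strongly on the graph. The empty graph gives independent spins, and the complete graph gives the integrable Lipkin–Meshkov–Glick (LMG) model [3]. Random graphs interpolate between the two. In between one expects quantum chaos, with random-matrix level statistics and no simple conserved quantity besides the energy [4].

Grabarits *et al.* [5] studied this interpolation for up to 15 spins, using level spacings, level velocities and the spectral form factor. They found chaos except near the two ends of the range of connectance $\tilde M$, and placed the boundaries at $\tilde M\approx2/L$ and $1-\tilde M\approx2/L$. Sreejith and Manna [6] added a longitudinal field and found a similar crossover in dynamical probes. They also associated its sparse side with the percolation scale $1/L$. Both studies rest on numerics and heuristic estimates.

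A rigorous approach to nonintegrability is to exclude conserved quantities directly. Shiraishi [7] did so for the XYZ chain in a field. Chiba treated the mixed-field Ising chain [8] and Ising models on hypercubic lattices [9], and further models and criteria appear in Refs. [10,11]. These proofs order operators by their spatial extent and examine the edge of the support. A dense random graph has diameter two, so this ordering is unavailable.

For random graphs, Mao *et al.* [12] showed that at edge probability $1/2$ the interaction and the field generate the largest possible Lie algebra, with high probability. This restricts operators that commute with both terms separately. It does not address operators that commute with their sum at a given field. Nor is it enough to inspect graph automorphisms, since asymmetric graphs can carry hidden symmetries [13].

Is the model at intermediate connectance provably nonintegrable? Can an integrable point hide at a special field? Where do the boundaries lie as $L\to\infty$?

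We answer these questions for conserved quantities of bounded Pauli weight, allowing the bound to grow in proportion to the mean degree. We also show that the Wigner–Dyson (WD) distribution fails on end segments wider than those of Ref. [5] by a factor of order $\ln L$. We do not prove that WD statistics holds between these segments.

Section II sets up the model. Section III classifies its conserved quantities and locates the transition, and Sec. IV treats the spectrum below the transition. Section V concludes. The algebraic and probabilistic ingredients are proved in the appendices.

## II. Preliminaries

Let $\mathcal G$ be uniformly distributed among graphs on $V=\{1,\dots,L\}$ with $M\ge1$ edges, and let $A$ be its adjacency matrix. We write $i\sim j$ when $A_{ij}=1$. The model of Ref. [5] is

$$H[g]=-\frac JM\sum_{i,j}A_{ij}Z_iZ_j-\frac gL\sum_iX_i,\qquad J>0. \tag{1}$$

For $g\ne0$ it is proportional to a member of the family

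$$H=\sum_{i<j}A_{ij}Z_iZ_j+\sum_i\left(h_i^xX_i+h_i^zZ_i\right),\qquad h_i^x\neq0\ \text{for all } i, \tag{2}$$

which also contains the model of Ref. [6]. Set

$$\tilde M=M\Big/\binom L2,\qquad p=\min(\tilde M,1-\tilde M),\qquad\Lambda=pL.$$

Let $\Gamma$ be $\mathcal G$ if $\tilde M\le1/2$, and its complement otherwise. A vertex is *universal* if it is adjacent in $\mathcal G$ to all others. "With high probability" refers to $L\to\infty$ along an arbitrary sequence $M=M(L)$.

An operator has *weight* at most $k$ if it is a linear combination of Pauli strings, each acting on at most $k$ sites. The operators $1,H,\dots,H^{\lfloor k/2\rfloor}$ are conserved and have weight at most $k$. Define $k_*$ as the least $k$ for which some conserved operator of weight at most $k$ lies outside their span. The commutant of $H$ has dimension at least $2^L$, so $k_*\le L$.

### Square-free polynomials

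For $\Omega\subseteq V$ let

$$R_\Omega=\mathbb C[z_v:v\in\Omega]/(z_v^2),\qquad z_T=\prod_{v\in T}z_v .$$

This algebra describes the leading weight of products of $Z$ operators, because a repeated factor lowers the weight. Restriction to a subset of $\Omega$ sets the other variables to zero. Whenever we name a smaller algebra, all elements are understood to be restricted to it.

For $P\in R_\Omega$, let $\partial_vP\in R_{\Omega\setminus v}$ be the coefficient of $z_v$. The Leibniz rule holds in $R_{\Omega\setminus v}$. The local fields and the interaction energy are

$$\phi_i=\sum_jA_{ij}z_j,\qquad\mathcal E=\sum_{i<j}A_{ij}z_iz_j ,$$

so that $\partial_j\phi_i=A_{ij}$ and $\partial_i\mathcal E^s=s\phi_i\mathcal E^{s-1}$. Parentheses such as $(\phi_i,\phi_j)$ denote ideals.

### Separating graphs

Given $S\subseteq V$, call a vertex outside $S$ *free* if it has no $\Gamma$-neighbor in $S$. Call it *private to* $i$ if $i$ is its only $\Gamma$-neighbor in $S$.

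For an integer $k\ge1$, we call $\mathcal G$ *$k$-separating* if $V$ has a partition into sets $U,C,B$ with the following properties, where $W=U\cup C$.

**(a)** No edge of $\Gamma$ joins $B$ to $U$.

**(b)** For every $S$ with $|S|\le5$, the set $U$ contains at least $10k$ free vertices, and at least $10k$ vertices private to each $i\in S\cap W$.

**(c)** Let $\epsilon\in\{0,\pm1\}^V$ have support $S$ with $1\le|S|\le k$, and put
$$\ell_\epsilon=\sum_{v\in W\setminus S}(A\epsilon)_vz_v .$$
Either $\ell_\epsilon$ has more than $2k$ nonzero coefficients, or $S\subseteq B$ and $\ell_\epsilon$ is nonzero and involves only variables in $C$. In the latter case we call $\epsilon$ *exceptional*.

**(d)** The subgraph of $\mathcal G$ induced on $U$ stays connected when any $k$ or fewer vertices are deleted.

The set $B$ will hold the vertices of unusually small $\Gamma$-degree, and $C$ their neighbors. They are needed only when $\Lambda$ is of order $\ln L$. On a first reading one may take $B=C=\emptyset$.

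## III. Conserved quantities

### A. Nonintegrable regime of connectance and transverse field

**Theorem 1.** *There is an absolute constant $c>0$ such that, with high probability, the following holds for all $g\neq0$ simultaneously.*

1. *If $\mathcal G$ has an isolated vertex or two universal vertices, then $k_*\le2$.*
2. *Otherwise $k_*>c\Lambda$, and no nonzero operator $Q$ of weight at most $c\Lambda$ satisfies $[H[g],Q]=\omega Q$ with $\omega\ne0$.*

*Part 2 holds simultaneously for all Hamiltonians of the form (2).*

For fixed $\tilde M\in(0,1)$ the second alternative holds with high probability. Then $k_*$ is of order $L$, which is optimal up to the constant.

Part 1 is immediate. An isolated vertex conserves $X_i$, and two universal vertices conserve $X_iX_j+Y_iY_j+Z_iZ_j$. For part 2, App. C shows that, with high probability, $\mathcal G$ either falls under part 1 or is $\lfloor c\Lambda\rfloor$-separating. It remains to prove a deterministic statement.

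**Theorem 2.** *Let $\mathcal G$ be $k$-separating and let $H$ be as in Eq. (2). If $Q\ne0$ has weight $k'\le k$ and $[H,Q]=\omega Q$, then $\omega=0$ and $Q$ is a polynomial in $H$ of degree at most $k'/2$.*

As in Refs. [7–9], we examine the two leading orders of the commutator, but we order terms by weight. The result is a divisibility condition, analogous to the condition at resonances in Poincaré's nonintegrability theorem [14]. The main work is to solve that condition, which is done in App. B.

**Proposition 3.** *Let $\mathcal G$ be $k$-separating, and let $\psi$ be a linear form, possibly zero, in the variables of $C$. Suppose that $F\in R_W$ is homogeneous of degree $a\le k$ and*

$$\partial_iF\in(\phi_i+\psi)\ \text{ in }R_{W\setminus i}\quad\text{for all }i\in W. \tag{3}$$

*(i) If $F$ restricts to zero on $U$, then $F=0$.*

*(ii) If $\psi=0$, then $F$ is a multiple of $\mathcal E^{a/2}$ for even $a$, and is zero for odd $a$.*

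*Moreover, (iii) $\mathcal E^s\notin(\phi_w)$ in $R_U$ whenever $w\in V$ and $0\le2s\le k$.*

*Proof of Theorem 2.* Expand $Q=\sum_\epsilon\sigma^\epsilon q_\epsilon$ over $\epsilon\in\{0,\pm1\}^V$. Here $\sigma^\epsilon$ is the product of $\sigma_i^\pm=(X_i\pm\mathrm iY_i)/2$ over the support $S$ of $\epsilon$, with signs $\epsilon_i$. The coefficient $q_\epsilon$ is multilinear in the $Z_v$ with $v\notin S$, and it vanishes if $|S|>k$.

We use $[Z,\sigma^\pm]=\pm2\sigma^\pm$, $[X,Z]=2\sigma^--2\sigma^+$ and $[X,\sigma^\pm]=\mp Z$. With $e_i$ the unit vectors, the $\epsilon$ component of $[H,Q]=\omega Q$ reads

$$\Big[2\sum_{v\notin S}(A\epsilon)_vZ_v+2h^z\!\cdot\epsilon-\omega\Big]q_\epsilon=2\sum_{i\in S}h_i^x\epsilon_i\,\partial_iq_{\epsilon-\epsilon_ie_i}+\sum_{i\notin S}h_i^xZ_i\,(q_{\epsilon+e_i}-q_{\epsilon-e_i}). \tag{4}$$

Let the $W$-weight of a string count only its sites in $W$, and let $a\le k'$ be the largest $W$-weight in $Q$. Denote by $F_\epsilon$ and $F'_\epsilon$ the parts of $q_\epsilon$ that contribute to $W$-weights $a$ and $a-1$. They are elements of $R_{W\setminus S}$ whose coefficients are functions of the $Z_b$ with $b\in B\setminus S$. We apply Proposition 3 to the coefficient of each monomial in these $Z_b$ separately.

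Multiplication by $Z_v$ with $v\in W$ changes the $W$-weight by $\pm1$. All other operations in Eq. (4) preserve the $W$-weight of the full string. Orders $a+1$ and $a$ therefore give

$$\ell_\epsilon F_\epsilon=0, \tag{5}$$

$$2\ell_\epsilon F'_\epsilon+(\beta_\epsilon-\omega)F_\epsilon=2\sum_{i\in S}h_i^x\epsilon_i\,\partial_iF_{\epsilon-\epsilon_ie_i}+\sum_{i\notin S}h_i^xz_i\,(F_{\epsilon+e_i}-F_{\epsilon-e_i}). \tag{6}$$

Here $\beta_\epsilon=2h^z\!\cdot\epsilon+2\sum_{v\in B\setminus S}(A\epsilon)_vZ_v$, and $z_i$ means $Z_i$ for $i\in B$.

*Step 1: no leading term flips a spin in $W$.* Multiplication by a linear form with more than $2k$ nonzero coefficients is injective in degrees up to $k$. This follows from Lemma A1(i) after rescaling the variables. By (c) and Eq. (5), $F_\epsilon=0$ unless $\epsilon$ is zero or exceptional.

*Step 2: the leading term is a power of $\mathcal E$.* Let $\eta$ be zero or exceptional, and take $\epsilon=\eta+e_i$ with $i\in W$. By Step 1, Eq. (6) reduces to

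$$h_i^x\,\partial_iF_\eta=(\phi_i+\ell_\eta)F'_{\eta+e_i}.$$

Thus $F_\eta$ satisfies Eq. (3) with $\psi=\ell_\eta$.

Suppose that $\eta$ is exceptional. The part of Eq. (5) linear in the variables of $C$ is $\ell_\eta\cdot F_\eta|_U=0$. Hence $F_\eta|_U=0$, and $F_\eta=0$ by Proposition 3(i).

Only $F_0$ remains, and it is nonzero by the definition of $a$. Proposition 3(ii) gives $a=2s$ and $F_0=f\,\mathcal E^s$, where $f$ is a function of the $Z_b$.

*Step 3: $f$ is constant and $\omega=0$.* For $\epsilon=e_b$ with $b\in B$, Eq. (6) gives $(\partial_bf)\,\mathcal E^s\in(\phi_b)$. Restricting to $U$ and using Proposition 3(iii), we obtain $\partial_bf=0$. So $f$ is a nonzero constant. For $\epsilon=0$, Eq. (6) gives $\omega F_0=0$, whence $\omega=0$.

*Step 4: descent.* The operator $H^s$ has weight at most $2s\le k'$, and its part of $W$-weight $2s$ is $\mathcal E^s$. Hence $Q-fH^s$ is conserved, has weight at most $k'$, and is either zero or of smaller $W$-weight. Induction on $a$ completes the proof. ∎

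### B. Sparsely and densely connected graphs

Theorem 1 reduces the transition to the number $m$ of isolated vertices of $\Gamma$. For fixed $r$ and $\Lambda=O(\ln L)$, any $r$ given vertices are isolated with probability

$$\binom{\binom{L-r}2}{p\binom L2}\Big/\binom{\binom L2}{p\binom L2}=(1+o(1))\,e^{-r\Lambda}. \tag{7}$$

The moment method and monotonicity in $\Lambda$ then give the classical results [15,16]:

- If $\Lambda-\ln L\to-\infty$, then $m/(Le^{-\Lambda})\to1$ in probability.
- If $\Lambda-\ln L\to x$, then $m$ is asymptotically Poisson with mean $e^{-x}$.
- If $\Lambda-\ln L\to+\infty$, then $m=0$ with high probability.

Part 2 of Theorem 1 requires $m=0$ on the sparse side and $m\le1$ on the dense side. This proves the following limit laws.

**Corollary 4.** *For $g\ne0$,*

$$\Pr(k_*>c\Lambda)\longrightarrow\begin{cases}e^{-e^{-x}}&\text{if }L\tilde M-\ln L\to x,\\[3pt](1+e^{-x})\,e^{-e^{-x}}&\text{if }L(1-\tilde M)-\ln L\to x.\end{cases} \tag{8}$$

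*The limit is $1$ if $\Lambda-\ln L\to+\infty$ and $0$ if $\Lambda-\ln L\to-\infty$. In every case $\Pr(2<k_*\le c\Lambda)\to0$.*

The two transitions thus have width of order $1/L$ in the connectance. They sit at the same distance $\ln L/L$ from the endpoints but have different profiles.

### C. Weak and strong fields

The graphs excluded in Theorem 1 do not depend on the field, so $g$ may vary with $L$ and with the graph. Reference [5] estimated that chaos occupies the range $J/L\lesssim g\lesssim J\sqrt L$. Above the transition, leaving this range at nonzero $g$ creates no exact conservation law of weight up to $c\Lambda$. Approximately conserved operators are not excluded.

Resolving the parity $\Pi=\prod_iX_i$ creates none either. Suppose that $Q$ has weight $k\le c\Lambda$ and $[H[g],Q](1\pm\Pi)=0$. The two summands contain strings of weight at most $k+1$ and at least $L-k-1$, respectively. They must vanish separately, so Theorem 1 applies to $Q$.

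## IV. Level spacings and spectral form factor

Below the transition, the diagnostics of Ref. [5] can be controlled directly. Let $n_{\rm dist}$ be the number of distinct eigenvalues of $H[g]$. Consider a window of $N_{\rm av}\ge\theta2^L$ consecutive levels, with $\theta>0$ fixed, taken from the full spectrum or from one parity sector. Its form factor is $\big|N_{\rm av}^{-1}\sum_ne^{-\mathrm itE_n}\big|^2$, summed over the window.

**Theorem 5.** *If $\Lambda-\ln L\to-\infty$, then with high probability, for all $g$,*

$$n_{\rm dist}\le2^{\,L-(1-o(1))Le^{-\Lambda}}. \tag{9}$$

*In every such window a fraction $1-o(1)$ of the level spacings is exactly zero. The time-averaged form factor exceeds the random-matrix plateau $1/N_{\rm av}$ by a factor of at least $\theta\,2^{(1-o(1))Le^{-\Lambda}}$.*

*Proof.* Call a vertex set interchangeable if all its permutations are automorphisms of $\mathcal G$. As for the complete graph [6], its $m$ spins decompose into multiplets of total spin $m/2,\,m/2-1,\dots$, and $H[g]$ acts identically on equivalent copies. One copy of each multiplet gives total dimension

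$$(m+1)+(m-1)+\dots=\lfloor(m+2)^2/4\rfloor .$$

Disjoint interchangeable sets of sizes $m_j$ therefore imply

$$n_{\rm dist}\le2^L\prod_j2^{-m_j}\lfloor(m_j+2)^2/4\rfloor. \tag{10}$$

The isolated vertices of $\Gamma$ are interchangeable, and their number is $(1+o(1))Le^{-\Lambda}\to\infty$. This gives Eq. (9).

A window contains fewer than $n_{\rm dist}$ nonzero spacings. If its levels have multiplicities $\nu_n$, the time average of the form factor is $\sum_n\nu_n^2/N_{\rm av}^2$. By the Cauchy–Schwarz inequality this is at least $1/n_{\rm dist}$. ∎

The spacing distribution thus collapses to a point mass at zero for every constant $\Lambda$, however large. Unfolding does not separate equal levels. For $10\le L\le15$, the value of $\ln L$ lies between 2.3 and 2.8, so the sizes in Ref. [5] can hardly distinguish it from a constant.

Discarding the small components does not restore the percolation scale. At fixed mean degree above one, the giant component converges locally to a Poisson branching tree conditioned to survive [17]. A positive fraction of its vertices therefore carry three leaves, and each such triple contributes a factor $3/4$ to Eq. (10).

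## V. Conclusions

We have proved that random Ising networks are nonintegrable, in the sense of having no nontrivial few-body conservation laws, throughout the range

$$\frac{\ln L+o_\infty}{L}\le\tilde M\le1-\frac{\ln L+o_\infty}{L},$$

where $o_\infty$ is any quantity tending to infinity. The result holds at every nonzero transverse field and for arbitrary longitudinal fields. For the model (1) both endpoints are sharp, with the limit laws of Eq. (8). Beyond them the spectrum is almost entirely degenerate. This supports the conclusion of Ref. [5] that the nonchaotic segments have vanishing length, and shows that their length is at least $(1-o(1))\ln L/L$ rather than $2/L$.

Three questions remain. WD statistics above the transition is still a conjecture, supported by numerics [5]. The bound $k_*>c\Lambda$ has the optimal order at fixed connectance, but we do not know whether $k_*$ is already of order $L$ just above the transition. A quantitative version for approximately conserved operators would connect the theorem to relaxation times.

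## Appendix A: Ideals generated by local fields

Assume that $\mathcal G$ is $k$-separating. Given linear forms $\lambda_1,\dots,\lambda_r$, each variable has a coefficient vector in $\mathbb C^r$. Call the forms *spread on* $\Omega'$ if the vectors that occur for at least $2k+1$ variables of $\Omega'$ span $\mathbb C^r$. Linearly independent combinations of spread forms are again spread.

Condition (b) implies the following fact.

**(S)** The fields $\phi_i$ of up to five distinct vertices of $W$ are spread on every $\Omega'\subseteq U$ with $|U\setminus\Omega'|\le7k$. If $\Gamma\ne\mathcal G$, one of the vertices may lie in $B$.

Indeed, if $\Gamma=\mathcal G$, the private vertices supply the unit vectors $e_i$. Otherwise the free vertices supply $\mathbf 1=(1,\dots,1)$ and the private vertices supply $\mathbf 1-e_i$. These span even if one $\mathbf 1-e_i$ is missing. Each vector occurs at least $3k\ge2k+1$ times in $\Omega'$.

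**Lemma A1.** *Let $\lambda_1,\dots,\lambda_r\in R_\Omega$ be spread on $\Omega'\subseteq\Omega$, and let $P\in R_\Omega$ be homogeneous of degree at most $k$.*

*(i) If $\lambda_rP\in(\lambda_1,\dots,\lambda_{r-1})$, then $P\in(\lambda_1,\dots,\lambda_{r-1})$. For $r=1$ this ideal is zero.*

*(ii) Write $P=\sum_{T\subseteq\Omega\setminus\Omega'}z_TP_T$ with $P_T\in R_{\Omega'}$. Suppose that $P\in(\lambda_1,\dots,\lambda_r)$ and $P_T=0$ for all $|T|<t$. Then $P_T\in(\lambda_1,\dots,\lambda_r)$ in $R_{\Omega'}$ for all $|T|=t$.*

*Proof.* We begin with a standard raising and lowering argument [18]. On $2k+1$ variables, let $\Sigma$ be multiplication by their sum, and declare the monomials orthonormal. In degree $a$ one has $\Sigma^\dagger\Sigma-\Sigma\Sigma^\dagger=2k+1-2a$. So $\Sigma$ is injective in degrees $a\le k$. Choosing a complement to its image in each degree gives a basis of the form $\{\Sigma^np\}$ in degrees up to $k+1$.

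Now choose $r$ independent coefficient vectors and, for each, a block of $2k+1$ variables in $\Omega'$ that carry it. After an invertible linear change of the forms, $\lambda_j=\Sigma_j+\rho_j$. Here $\Sigma_j$ is the sum over block $j$, and $\rho_j$ involves no block variable.

Take products of the block bases with monomials in the remaining variables. Replacing each $\Sigma_j$ by $\lambda_j$ is a unitriangular change with respect to the degree in the remaining variables. We obtain a set of homogeneous elements $p\in R_{\Omega'}$ such that, in degrees up to $k+1$,

$$\{\lambda^\alpha p\,z_T\}\text{ is a basis of }R_\Omega,\qquad\{\lambda^\alpha p\}\text{ restricts to a basis of }R_{\Omega'}.$$

Here $\alpha\in\mathbb N^r$ and $T\subseteq\Omega\setminus\Omega'$. Both statements persist when the linear change of the forms is undone.

Multiplication by $\lambda_j$ raises $\alpha_j$ by one, which proves (i).

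For (ii), the expansion of $P$ contains only terms with $\alpha\ne0$. Let $t_0$ be the least $|T|$ that occurs in it. The part of $P$ of degree $t_0$ in the variables outside $\Omega'$ is obtained from the terms with $|T|=t_0$ by restricting the $\lambda_j$ to $\Omega'$. This part is nonzero by the second basis statement, so $t_0\ge t$. Its coefficients lie in the restricted ideal, which proves (ii). ∎

The next lemma removes an auxiliary vertex from an ideal. It needs only five forms at a time, which is why $k$ can be proportional to $L$.

**Lemma A2.** *Let $\Omega\subseteq U$ with $|U\setminus\Omega|\le5k$, and let $I$ be generated by the fields of at most three vertices of $U\setminus\Omega$. Let $P\in R_\Omega$ be homogeneous of degree $a\le k$. If*

$$P\in I+(\phi_m)\ \text{ in }R_{\Omega\setminus m}$$

*for $a+1$ distinct vertices $m\in\Omega$, then $P\in I$.*

*Proof.* Let $\Theta$ be the set of these vertices. Fact (S) applies to $\Omega'=\Omega\setminus\Theta$. Write $P=\sum_{T\subseteq\Theta}z_TP_T$, and suppose that $P_T=0$ for $|T|<t$.

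Fix $T$ with $|T|=t$. By Lemma A1(ii), $P_T\in I+(\phi_m)$ in $R_{\Omega'}$ for each of the $a+1-t$ vertices $m\in\Theta\setminus T$. For one of them write $P_T\equiv\phi_mP'$ modulo $I$. Lemma A1(i) shows that $P'\in I+(\phi_{m'})$ for all the other vertices $m'$.

Repeat this division. Since $P_T$ has degree $a-t$, we reach a constant that lies in an ideal generated by linear forms. That constant is zero, so $P_T\in I$ in $R_{\Omega'}$.

We may therefore subtract an element of $I$ from $P$ to remove all terms with $|T|=t$, without creating terms of smaller $|T|$. The hypothesis is unaffected. Doing this for $t=0,\dots,a$ proves the lemma. ∎

## Appendix B: Solution of the divisibility condition

By (b), every vertex of $U$ has at least $10k$ neighbors in $U$ in the graph $\mathcal G$. After at most $k$ vertices are deleted, every edge thus extends greedily to a matching with $s$ edges, provided $2s\le k$. The coefficient of $z_T$ in $\mathcal E^s$ is $s!$ times the number of perfect matchings on $T$. In particular $\mathcal E^s\neq0$.

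**Lemma B1.** *Let $\Omega\subseteq U$ with $|U\setminus\Omega|\le k-a$. Suppose that $F\in R_\Omega$ is homogeneous of degree $a$ and that $\partial_iF\in(\phi_i)$ in $R_{\Omega\setminus i}$ for all $i\in\Omega$. Then $F$ is a multiple of $\mathcal E^{a/2}$ for even $a$, and is zero for odd $a$.*

*Proof.* We use induction on $a$. The cases $a=0,1$ are immediate. For $a\ge2$, write

$$\partial_iF=\phi_iP_i,\qquad P_{ij}=\partial_jP_i ,$$

with $P_i\in R_{\Omega\setminus i}$ homogeneous of degree $a-2$. We shall show that $P_i$ satisfies the same hypothesis as $F$, namely

$$P_{ij}\in(\phi_j)\ \text{ in }R_{\Omega\setminus\{i,j\}}. \tag{B1}$$

For $a=2$ this is trivial, so assume $a\ge3$ while proving it. Each relation below holds in the algebra with the vertices appearing in it removed. At most $k+3\le5k$ vertices of $U$ are missing when Lemma A2 is used.

*Relations among the quotients.* Equality of mixed derivatives gives

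$$\partial_i\partial_jF=A_{ij}P_i+\phi_iP_{ij}=A_{ij}P_j+\phi_jP_{ji}. \tag{B2}$$

If $i\not\sim j$, Lemma A1(i) yields Eq. (B1), and also $\partial_i\partial_jF\in(\phi_i\phi_j)$.

Now fix $i$, and let $j,m$ be distinct neighbors of $i$. Differentiating $\phi_iP_i$ twice gives

$$\partial_j\partial_m\partial_iF=P_{ij}+P_{im}+\phi_i\,\partial_mP_{ij}.$$

If $j\not\sim m$, then $\partial_j\partial_mF\in(\phi_j\phi_m)$, and its derivative $\partial_i$ lies in $(\phi_j,\phi_m)$. Hence

$$P_{ij}+P_{im}+\phi_i\,\partial_mP_{ij}\in(\phi_j,\phi_m)\qquad(j\not\sim m). \tag{B3}$$

If $j\sim m$, add Eq. (B2) around the triangle $i,j,m$. The terms $P_i,P_j,P_m$ cancel, leaving $\phi_i(P_{ij}-P_{im})\in(\phi_j,\phi_m)$. By Lemma A1(i),

$$P_{ij}-P_{im}\in(\phi_j,\phi_m)\qquad(j\sim m). \tag{B4}$$

*Auxiliary vertices.* For each neighbor $j$ of $i$, there are at least $9k$ vertices $m\in\Omega\setminus\{i,j\}$ with $m\sim i$ and $m\not\sim j$. To find them, apply (b) to $\{i,j\}$. Take the vertices private to $i$ if $\Gamma=\mathcal G$, and those private to $j$ otherwise.

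For each such $m$, there are at least $9k$ further vertices $n\in\Omega$ with $n\sim i$ and $A_{nj}=A_{nm}$. Apply (b) to $\{i,j,m\}$. Take the vertices private to $i$ if $\Gamma=\mathcal G$, and the free vertices otherwise.

*Induction on the power of $\phi_i$.* We claim that, for every $r\ge1$,

$$P_{ij}\in(\phi_j,\phi_i^{\,r})\quad\text{for all }j\in\Omega\text{ with }j\sim i. \tag{B5}$$

For $r=1$, choose $m,n$ as above and work modulo $(\phi_i,\phi_j,\phi_m,\phi_n)$. Equation (B3) gives $P_{ij}\equiv-P_{im}$. Equations (B3) and (B4) give $P_{ij}\equiv\pm P_{in}$ and $P_{im}\equiv\pm P_{in}$, with the same sign because $A_{nj}=A_{nm}$. Thus $P_{ij}\equiv0$. Apply Lemma A2 first with $m$ fixed and $n$ varying, and then with $m$ varying. This gives $P_{ij}\in(\phi_i,\phi_j)$.

Suppose that Eq. (B5) holds for some $r$ with $1\le r\le a-3$. Write $P_{ij}=\phi_i^{\,r}K_j+\phi_jD_j$ for each neighbor $j$. For $m\sim i$ and $m\not\sim j$,

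$$\partial_mP_{ij}=r\phi_i^{\,r-1}K_j+\phi_i^{\,r}\partial_mK_j+\phi_j\partial_mD_j .$$

Equation (B3) becomes

$$\phi_i^{\,r}\big[(r+1)K_j+K_m+\phi_i\partial_mK_j\big]\in(\phi_j,\phi_m).$$

Cancel $\phi_i^{\,r}$ by Lemma A1(i), and then exchange the roles of $j$ and $m$. We find that both

$$(r+1)K_j+K_m\qquad\text{and}\qquad K_j+(r+1)K_m$$

lie in $(\phi_i,\phi_j,\phi_m)$. The determinant $(r+1)^2-1$ is nonzero, so $K_j$ lies in this ideal. Varying $m$ in Lemma A2 gives $K_j\in(\phi_i,\phi_j)$. This proves Eq. (B5) for $r+1$.

Since $P_{ij}$ has degree $a-3$, Eq. (B5) with $r=a-2$ is Eq. (B1).

*Conclusion.* Apply the induction hypothesis to $P_i$ on $\Omega\setminus i$. If $a$ is odd, every $P_i$ vanishes, and so does $F$.

If $a=2s$, then $\partial_iF=c_i\,\partial_i\mathcal E^s$ for some constants $c_i$. The coefficient of $z_T$ in $F$ is therefore $c_i$ times that in $\mathcal E^s$, for every $i\in T$. Given an edge $ij$, let $T$ be the vertex set of an $s$-edge matching containing it. This shows that $c_i=c_j$. By (d), all the $c_i$ are equal. ∎

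*Proof of Proposition 3(iii).* If $\Gamma=\mathcal G$ and $w\in B$, then $\phi_w=0$ in $R_U$ by (a), while $\mathcal E^s\neq0$.

In all other cases, suppose that $\mathcal E^s\in(\phi_w)$ in $R_\Omega$, where $s\geq1$, $\Omega\subseteq U$ and $|U\setminus\Omega|\le k-2s$. Choose distinct $u,u'\in\Omega\setminus w$ with $A_{wu}=A_{wu'}$. Applying $\partial_u-\partial_{u'}$ and restricting gives

$$s(\phi_u-\phi_{u'})\,\mathcal E^{s-1}\in(\phi_w)\ \text{ in }R_{\Omega\setminus\{u,u'\}}.$$

By (S) and Lemma A1(i), $\mathcal E^{s-1}\in(\phi_w)$ there. Starting from $\Omega=U$ and iterating leads to $1\in(\phi_w)$, which is impossible. ∎

*Proof of Proposition 3(i).* Suppose that $F\neq0$, and write $F=\sum_{T\subseteq C}z_TF_T$ with $F_T\in R_U$. Choose $T$ of least size with $F_T\ne0$. By assumption $T$ is nonempty.

For $i\in U$, apply Lemma A1(ii) to Eq. (3). It gives $\partial_iF_T\in(\phi_i)$ in $R_{U\setminus i}$. By Lemma B1, $F_T$ is a nonzero multiple of some $\mathcal E^s$.

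Now take $w\in T$. Every term of $\partial_wF$ contains at least $|T|-1$ variables from $C$, and the coefficient of $z_{T\setminus w}$ is $F_T$. Lemma A1(ii), applied to Eq. (3) at $w$, gives $F_T\in(\phi_w)$ in $R_U$. This contradicts (iii). ∎

*Proof of Proposition 3(ii).* Lemma B1 applies to $F|_U$. For even $a$, subtract the corresponding multiple of $\mathcal E^{a/2}$, which also satisfies Eq. (3). In either case what remains vanishes on $U$, and hence is zero by (i). ∎

## Appendix C: Random graphs are separating

If $\Lambda<0.9\ln L$, then $\Gamma$ has at least two isolated vertices with high probability, by Sec. III B. Part 1 of Theorem 1 then applies. From now on let $\Lambda\ge0.9\ln L$.

We work in the binomial model, in which the edges of $\Gamma$ are independent with probability $p$. It has exactly $p\binom L2$ edges with probability at least a constant times $(\Lambda L)^{-1/2}$, and conditioning on this recovers the uniform model. It therefore suffices to bound failure probabilities by $o((\Lambda L)^{-1/2})$. We use the Chernoff bounds [16] for a binomial variable $\xi$ of mean $\mu$:

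$$\Pr(\xi\le\mu/2)\le e^{-\mu/8},\qquad\Pr(\xi\le d)\le e^{-\mu}(e\mu/d)^d\quad(0<d<\mu).$$

Fix a large absolute constant $K$, and set $\gamma=1/(200K)$. Then take $c\le\gamma/10$ sufficiently small, and put $k=\lfloor c\Lambda\rfloor$.

For $\epsilon$ with support $S$, and for $v\notin S$,

$$(A\epsilon)_v=\kappa\pm\sum_{i\in S}\epsilon_i\xi_{iv}, \tag{C1}$$

where $\xi_{iv}$ indicates an edge of $\Gamma$. If $\Gamma=\mathcal G$, the sign is $+$ and $\kappa=0$. Otherwise the sign is $-$ and $\kappa=\sum_i\epsilon_i$.

### 1. Conditions (a)–(c) for $\Lambda\ge K\ln L$

Take $U=V$, so that (a) is void. For $|S|\le5$, a vertex outside $S$ is free with probability at least $p/16$, and the same bound holds for being private to a given $i$. Each count in (b) is thus binomial with mean at least $\Lambda/20$. All counts exceed $\Lambda/40\ge\gamma\Lambda\geq10k$, except with probability $O(L^5e^{-\Lambda/160})$.

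For (c), let $|S|=s\le k$. Choose

$$t=\min\big(\lceil s/2\rceil,\lceil1/(2p)\rceil\big)$$

entries of $\epsilon$ with the same sign, and condition on the other indicators in Eq. (C1). The sum of the $t$ chosen indicators equals 0 with probability at least $1/4$. It equals 1 with probability at least $tp/2$. Hence

$$\Pr\big[(A\epsilon)_v\ne0\big]\ge\tfrac14\min(1,sp),$$

independently for different $v$. It follows that $\ell_\epsilon$ has more than $\Lambda/16>2k$ nonzero coefficients, except with probability $\exp[-\min(L,s\Lambda)/64]$.

There are at most $(2eL/s)^s$ choices of $\epsilon$. For large $K$ and small $c$,

$$s\ln(2eL/s)\le\min(L,s\Lambda)/128 .$$

Summing over $s$ bounds the failure probability by $Le^{-\Lambda/128}$. Both failure probabilities are $O(L^{-2})$ for large $K$.

### 2. Conditions (a)–(c) for $0.9\ln L\le\Lambda<K\ln L$

Let $B$ be the set of vertices of $\Gamma$-degree less than $0.01\ln L$. Let $C$ be the set of their $\Gamma$-neighbors outside $B$, and let $U$ be the rest. Then (a) holds.

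By the second Chernoff bound, a given vertex has fewer than $0.01\ln L$ neighbors among any specified $L-O(1)$ others with probability at most $L^{-0.84}$. First-moment estimates then give the following properties of $\Gamma$.

- No two vertices of $B$ are within distance four. The failure probability is at most $\sum_{j=1}^4L^{j+1}p^jL^{-1.68}=L^{-0.68+o(1)}$.
- No two vertices have three common neighbors. The failure probability is at most $L^5p^6=L^{-1+o(1)}$.
- All degrees are at most $\ln^2L$, and $|B|\le L^{0.9}$. The failure probability is $O(L^{-0.74})$.

All three bounds are $o((\Lambda L)^{-1/2})$. Assume that these properties hold.

A vertex of $W$ is within distance two of at most one $b\in B$. It therefore has at most three neighbors in $B\cup C$, namely $b$ and two neighbors of $b$.

Let $|S|=s\le\max(k,5)$. Each $i\in S\cap W$ has at least

$$0.01\ln L-3-3s\ge\gamma\Lambda\ge10k$$

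private vertices in $U$. There are also $L-o(L)$ free vertices in $U$. This proves (b).

By Eq. (C1), the coefficient of $\ell_\epsilon$ is $\kappa$ at a free vertex and $\kappa\pm\epsilon_i$ at a vertex private to $i$. There are thus more than $2k$ nonzero coefficients unless $\kappa=0$ and $S\subseteq B$.

In that remaining case, $\ell_\epsilon$ is a signed sum over the disjoint neighborhoods of the vertices of $S$. These lie in $C$. The sum vanishes only if every vertex of $S$ is isolated in $\Gamma$.

- If $\Gamma=\mathcal G$, this requires an isolated vertex of $\mathcal G$.
- If $\Gamma\ne\mathcal G$, then $\kappa=0$ forces $|S|\ge2$, so it requires two universal vertices of $\mathcal G$.

Hence (c) holds whenever part 1 of Theorem 1 does not apply.

### 3. Condition (d)

If $\Gamma\neq\mathcal G$, then by (b) any two vertices of $U$ have $10k$ common $\mathcal G$-neighbors in $U$. This gives (d).

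If $\Gamma=\mathcal G$, the estimates above give minimum degree at least $\gamma\Lambda$ within $U$. After at most $k$ deletions, a component with $s$ vertices spans at least $\gamma\Lambda s/4$ edges. For $s\le\alpha L$, the probability that some $s$-set spans this many edges is at most

$$L^s\,(2e\alpha/\gamma)^{\gamma\Lambda s/4}\le L^{-3s},$$

once the constant $\alpha>0$ is small enough. So, except with probability $O(L^{-3})$, every component has more than $\alpha L$ vertices.

The probability that two disjoint sets of more than $\alpha L$ vertices have no edge between them is at most $4^Le^{-\alpha^2\Lambda L}$. Outside these events there is only one component. This proves (d) and completes the proof of Theorem 1. ∎
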